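\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{problem*}{Problem}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title[Kropina metrics admitting no closed geodesic]{Kropina metrics on spheres admitting no closed geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every sphere of odd dimension at least $3$ carries a Kropina metric without closed geodesics, which answers a question of Burns and Matveev. The metrics are explicit and real-analytic, their $1$-form is the standard contact form, and they lie arbitrarily close to the standard Kropina metric, all of whose geodesics are closed.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{Kropina metric} on a manifold $M$ is a quotient $F=g/\omega$ of a Riemannian metric $g$, regarded as a quadratic form, by a nowhere vanishing $1$-form $\omega$. Its \textit{geodesics} are the extremals of $\int F(\dot\gamma)$ with $\omega(\dot\gamma)>0$; the extremals with $\omega(\dot\gamma)<0$ are the same curves run backwards. Parametrized by $\omega(\dot\gamma)=1$, they define the \textit{geodesic flow} on the non-compact manifold $\{\omega=1\}\subset TM$. Such curves occur as fastest routes in a wind as strong as the engine, as light rays in spacetimes with a null Killing field \cite{wind}, and as the chains of CR geometry \cite{chains,fefferman}.

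By the minimax argument of Lyusternik and Fet \cite{LF}, every Finsler metric on a closed manifold has a closed geodesic. Burns and Matveev \cite[Question 2.5.1]{BM} asked whether this extends to Kropina metrics:

\begin{problem*}
Let $M$ be closed and let $\omega\wedge d\omega$ vanish nowhere. Does every Kropina metric $g/\omega$ on $M$ have a closed geodesic?
\end{problem*}

They observe that the answer is positive if $M$ is not simply connected, and that the minimax argument breaks down because geodesics of length $1$ can lie in arbitrarily small sets. As a test case they propose $S^3$ with a left-invariant $\omega$ and an arbitrary $g$. The closest earlier work is by Caponio, Giannoni, Masiello and Suhr \cite{CGMS}, who obtain closed geodesics in non-trivial free homotopy classes and in the presence of suitable Killing fields. To our knowledge the problem has remained open, even in the test case.

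Our main result is a negative answer. Let $n\geq1$, write the points of $S^{2n+1}\subset\mathbb C\times\mathbb C^n$ as $(w_0,w)$, let $g_0$ be the round metric and let $\omega=\Im\sum_{j=0}^n\bar w_j\,dw_j$ be the standard contact form.

\begin{thm}\label{main}
Put $a=1-w_0$, $K=1-\eps\Im(\bar aw_1)$ and
$$
g_\eps=K\,g_0-\eps\,\omega\cdot\Re(\bar a\,dw_1-\bar w_1\,da)+\frac{\eps^2|a|^2}{4K}\,\omega^2 .
$$
For all sufficiently small $\eps>0$, $g_\eps/\omega$ is a Kropina metric on $S^{2n+1}$ without closed geodesics. Moreover, its geodesic flow has no non-empty compact invariant set.
\end{thm}

For $n=1$ the form $\omega$ is left-invariant on $S^3=SU(2)$, so the test case is included. In view of the Poincar\'e conjecture, $S^3$ is thus the only closed connected $3$-manifold on which the answer is negative.

\textbf{Setup.} We write $\langle z,z'\rangle=\sum z_j\bar z_j'$, and $e_1,\dots,e_n$ for the standard basis of $\mathbb C^n$. Most of the work takes place on $\mathbb C^n\times\mathbb R$ with coordinates $(z,\tau)$, where $z_1=x+iy$. There we put
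\begin{gather*}
\eta=\tau+i(1+|z|^2),\qquad b=|\eta|^2,\qquad u=\eps/b,\qquad K=1-4uy,\\
\theta=d\tau+2\Im\langle dz,z\rangle=d\eta-2i\langle dz,z\rangle .
\end{gather*}
The two functions called $K$ will turn out to agree. The letter $C$ denotes constants that depend only on $n$, and $\eps>0$ is always small in terms of $n$. In particular $K\geq\frac12$.

\textbf{Structure of the proof.} Our setting resembles that of Lang \cite{lang} for Finsler surfaces with three projective vector fields. His model geodesics are magnetic circles, and the relevant symmetries are projective vector fields, which need not be Killing because they may change the metric by an exact $1$-form. He writes the equations in a chart adapted to these symmetries and then tests them for smoothness where the chart ends.

Our model is $L_0=|dz|^2/\theta$, which up to a factor and an exact $1$-form is the metric $g_0/\omega$ in a chart. Its geodesics project to lines parallel to the $\tau$-axis or to magnetic circles in $\mathbb C^n$; for $n=1$ these circles are, up to scale, the geodesics of Lang's Randers metric $(a)$. The vector field
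$$A=\partial_x-2y\,\partial_\tau$$
preserves $L_0$ and is projective, but not Killing, for $g_0/\omega$. We add a multiple of its momentum to the Hamiltonian, as Katok \cite{katok,ziller} did with a Killing field. The result is
$$
L_\eps=K\,\frac{|dz|^2}{\theta}-2u\,dx+\frac{u^2}{K}\,\theta .
$$
For a vector $v$ with $\theta(v)>0$, write the covector $p=\partial L_\eps/\partial v$ as
\begin{equation}\label{covector}
p=\Re\langle\zeta,dz\rangle-s\,\theta,\qquad\text{and put}\qquad P=p(A)=\Re\zeta_1+4sy .
\end{equation}
In section \ref{chart} we show that the circles now drift and never return.

\begin{lem}\label{lemma1}
For small $\eps>0$ the geodesics of $L_\eps$ have the following properties.
\begin{enumerate}
\item Along each geodesic, $P$ vanishes either identically or nowhere.
\item On each of the sets $\{P>0\}$ and $\{P<0\}$ of directions there is a smooth function that strictly increases along geodesics.
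\item Along a geodesic with $P=0$, the function $s=|\zeta|^2/4$ is constant. If $s>0$, then $4sx-\Im\zeta_1$ strictly increases. If $s=0$, then $x$ strictly increases.
\end{enumerate}
\end{lem}

The function in (2) is the momentum of a dilation, as in the identity of Kazdan and Warner \cite{KW}, plus a correction of the kind used in classical averaging. Its derivative is computed exactly and is controlled by sums of squares. In section \ref{construction} we pass to the sphere.

\begin{lem}\label{lemma2}
Identify $S^{2n+1}\setminus\{(1,0)\}$ with $\mathbb C^n\times\mathbb R$ by the Cayley transform $z=w/a$, $\eta=2i/a$. Then $\omega=2\theta/b$ and
$$g_\eps/\omega=2L_\eps-2\,d\arg\eta .$$
In particular, $g_\eps/\omega$ and $L_\eps$ have the same geodesics in this chart.
\end{lem}

An analysis of the geodesics through the missing point then completes the proof of Theorem \ref{main}.

\textbf{Other deformations.} The choice of the deformation matters. For a simpler one, a single identity of Kazdan--Warner type removes all closed geodesics but one.

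\begin{thm}\label{one}
For $0<\eps<1$, the Kropina metric $(1+\eps\Re w_0)\,g_0/\omega$ on $S^{2n+1}$ has exactly one closed geodesic up to iteration, namely the circle $w=0$.
\end{thm}

We do not decide whether the absence of closed geodesics can be stable under all small perturbations of $g$. We also do not claim that our metrics describe the chains of a CR structure, so the existence of closed chains is not settled here.

\section{Geodesics of the deformed metric in a chart}\label{chart}

\subsection{Magnetic circles, projective vector fields and their momenta}

By (\ref{covector}), $(z,\tau,\zeta,s)$ are coordinates on the cotangent bundle of $\mathbb C^n\times\mathbb R$. The canonical momenta are $p_z=\zeta-2isz$ and $p_\tau=-s$. Put $k=\langle\zeta,z\rangle$ and
$$
H_0=\tfrac14|\zeta|^2-s,\qquad H=H_0+uP=\tfrac14|\zeta|^2+u\Re\zeta_1-Ks .
$$
Let $\theta(v)>0$. On $\{H=0\}$ we have
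$$
p(v)=\Re\Big\langle\zeta,\;dz(v)-\frac{u\,\theta(v)}{K}e_1\Big\rangle-\frac{\theta(v)}{4K}|\zeta|^2 .
$$
The maximum of this expression is $L_\eps(v)$, and it is attained only at
\begin{equation}\label{legendre}
\zeta=2\Big(K\,\frac{dz(v)}{\theta(v)}-ue_1\Big).
\end{equation}
So $v\mapsto\partial L_\eps/\partial v$ identifies the directions with $\theta>0$ with the hypersurface $\{H=0\}$. As in Finsler geometry, the geodesics are then the projections of the Hamiltonian trajectories of $H$ on this hypersurface. A dot denotes the derivative along these trajectories. On $\{H=0\}$ we have
\begin{equation}\label{level}
H_0=-uP,\qquad s=\tfrac14|\zeta|^2+uP,\qquad KP=\Re\zeta_1+|\zeta|^2y .
\end{equation}

Denote the derivatives of a function $f$ along the Hamiltonian vector fields of $H_0$, $P$ and $u$ by $f'$, $Af$ and $\delta f$, so that
\begin{equation}\label{split}
\dot f=f'+u\,Af+P\,\delta f .
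\end{equation}
Hamilton's equations for $H_0$ are
$$
z'=\tfrac12\zeta,\qquad \tau'=1-\Im k,\qquad \zeta'=2is\zeta,\qquad s'=0 .
$$
For $s\neq0$ they describe the magnetic circles, and they imply
$$\eta'=1+ik,\qquad k'=2isk+\tfrac12|\zeta|^2 .$$
The flow of $P$ is the cotangent lift of the flow of $A$. It preserves $dz$ and $\theta$, hence
$$Az=e_1,\qquad A\tau=-2y,\qquad A\eta=2iz_1,\qquad A\zeta=0,\qquad As=0 .$$
Finally, $\delta$ annihilates functions on the base, and $\delta(p(Z))=-Zu$ for every vector field $Z$ on the base. By (\ref{split}), $\dot z=\frac12\zeta+ue_1$ and $\theta(\dot\gamma)=K$.

We need two more symmetries of $L_0$: the field $B=\partial_y+2x\,\partial_\tau$ and the generator $D$ of the dilations $(z,\tau)\mapsto(e^tz,e^{2t}\tau)$. Their momenta are
$$p(B)=\Im\zeta_1-4sx,\qquad p(D)=\Re k-2s\tau .$$
For a real number $\lambda$ we define
$$
G=p(D-\lambda B),\qquad \varphi=\frac{i+\lambda z_1}{\eta},\qquad \Omega=sb-\Re(\bar\eta k)+|z|^2+1 .
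$$

\begin{lem}\label{derivatives}
On $\{H=0\}$ we have
\begin{gather*}
\dot P=uP\,\frac{Ab}{b},\qquad \dot s=P\,\partial_\tau u,\qquad \frac{d}{dt}p(B)=-4us-P\,Bu,\\
\dot G=u\,(3P-4P\Re\varphi+4\lambda s),\qquad \dot\Omega=u\,A\Omega .
\end{gather*}
\end{lem}

\begin{proof}
The formulas above give
\begin{gather*}
P'=p(B)'=0,\qquad p(D)'=2H_0,\\
AP=0,\qquad A\,p(B)=-4s,\qquad A\,p(D)=P .
\end{gather*}
The first three equations follow from (\ref{split}). For $Y=D-\lambda B$ we get
$$\dot G=-2uP+u(P+4\lambda s)-P\,Yu .$$
Since $Y\eta=2(\eta-i)-2\lambda z_1$, we have $-Yu=2u\Re(Y\eta/\eta)=u(4-4\Re\varphi)$. This gives the fourth equation.

For the last one we compute $(|z|^2)'=\Re k$ and
$$
b'=2\tau-2\Im(\bar\eta k),\qquad \Re(\bar\eta k)'=\Re k-2s\Im(\bar\eta k)+\tfrac12\tau|\zeta|^2 .
$$
Hence $\Omega'=-2\tau H_0=2\tau uP$. Further, $\Omega=p(Z)+|z|^2+1$ for the vector field $Z$ with $dz(Z)=-\eta z$ and $\theta(Z)=-b$. From $Z\eta=-b-2i\eta|z|^2$ we get $Zb=-2\tau b$, so $\delta\Omega=-Zu=-2\tau u$. Thus $\Omega'+P\,\delta\Omega=0$.
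\end{proof}

Since $|z|\leq|\eta|/2$, we have
\begin{equation}\label{Ab}
|Ab|/b=|2\Re(2iz_1/\eta)|\leq2 .
\end{equation}

\subsection{Momenta as sums of squares}

Let $E$ be the complex vector space with basis $1,z_1,\dots,z_n,\eta$. At each point of the cotangent bundle we define an antilinear map $E\to\mathbb C^n$, $\ell\mapsto v_\ell$, by
$$
v_1=\tfrac12\zeta,\qquad v_{z_j}=\tfrac12(\bar z_j\zeta-ie_j),\qquad v_\eta=\tfrac12\bar\eta\zeta-z ,
$$
and a Hermitian form on $E$ by
$$N(\ell,m)=\langle v_m,v_\ell\rangle-H_0\,\ell\,\bar m,\qquad N(\ell)=N(\ell,\ell).$$
Expanding the definition gives
\begin{equation}\label{table}
\begin{aligned}
N(1)&=s, & N(z_j)&=s|z_j|^2-\tfrac12\Im(\zeta_j\bar z_j)+\tfrac14,\\
N(z_j,1)&=sz_j+\tfrac i4\zeta_j, & N(\eta)&=\Omega-1,\\
N(\eta,1)&=s\eta-\tfrac12k,\qquad & N(z_1,\eta)&=z_1\big(s\bar\eta-\tfrac12\bar k-\tfrac i2\big)+\tfrac i4\bar\eta\zeta_1 .
\end{aligned}
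\end{equation}
In particular,
\begin{gather}
P=4\Im N(z_1,1),\qquad A\Omega=-4\Im N(z_1,\eta),\label{PA}\\
\Im N(\eta,1)-N(1)-\sum_{j=1}^nN(z_j)=-\frac n4 .\label{trace}
\end{gather}
The next identity replaces averaging over the circles.

\begin{lem}\label{average}
We have $\ \Omega\,\varphi=N(i+\lambda z_1,\eta)+\frac12-\frac i2\,b\,\varphi'$.
\end{lem}

\begin{proof}
Let $\alpha=N(1,\eta)-\frac i2=s\bar\eta-\frac12\bar k-\frac i2$. As $\Im\eta=1+|z|^2$, we have $\Omega=\alpha\eta+\frac i2\bar\eta(1+ik)$. Dividing by $\eta$ and using $\eta'=1+ik$ gives
$$\frac\Omega\eta=\alpha-\frac i2\,b\,\Big(\frac1\eta\Big)' .$$
Multiplying by $z_1$ and using $z_1'=\frac12\zeta_1$ and (\ref{table}) gives
$$\frac{\Omega z_1}\eta=N(z_1,\eta)-\frac i2\,b\,\Big(\frac{z_1}\eta\Big)' .$$
Now add $i$ times the first equation to $\lambda$ times the second.
\end{proof}

From now on $\lambda=\pm1/\sqrt3$, and we put
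$$Q=3\Omega-4\Re N(i+\lambda z_1,\eta)-2+\tfrac{16}9s .$$

\begin{lem}\label{estimates}
On $\{H=0\}$, and for both signs of $\lambda$, the following hold:
\begin{enumerate}
\item $\Omega\geq\frac12$ and $|A\Omega|\leq C\Omega$;
\item $Q\geq\frac29-C\eps$;
\item $\Omega-\frac43\lambda P>0$;
\item $s\geq-4\eps|P|/\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell$ be one of the finitely many elements of $E$ that occur below. Since $1+|z|^2\leq b^{1/2}$, we have
$$|\ell|\leq Cb^{1/2},\qquad |\ell\zeta|\leq2|v_\ell|+Cb^{1/4},\qquad |y|\leq b^{1/4}.$$
By (\ref{level}), $|P|\leq2(|\zeta|+|\zeta|^2|y|)$. Therefore
\begin{equation}\label{error}
\big|N(\ell)-|v_\ell|^2\big|=|\ell|^2u|P|\leq C\eps\big(b^{-1/2}|\ell\zeta|+b^{-3/4}|\ell\zeta|^2\big)\leq C\eps\,(1+|v_\ell|^2).
\end{equation}

(1) Taking $\ell=\eta$ gives $\Omega\geq\frac12(1+|v_\eta|^2)$ and $bu|P|\leq C\Omega$. From
$$v_{z_1}=\frac{\bar z_1}{\bar\eta}\,(v_\eta+z)-\frac i2e_1$$
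we get $|v_{z_1}|\leq|v_\eta|+2$. Hence $|N(z_1,\eta)|\leq|v_\eta||v_{z_1}|+bu|P|\leq C\Omega$, and (\ref{PA}) applies.

(2) and (3). Put $m_1=z_1-i\lambda$, $m_j=z_j$ for $j\geq2$, and $m_0=\eta-\frac43i$. Let $t_j=|\zeta_j|^2/|\zeta|^2$, with $t_j=0$ if $\zeta=0$, so that $\sum t_j\leq1$. For $j\geq1$, the component of $v_{m_j}=\frac12(\bar m_j\zeta-ie_j)$ orthogonal to $\mathbb C\zeta$ has squared norm $\frac14(1-t_j)$. So (\ref{error}) gives
\begin{equation}\label{lower}
N(\ell)\geq-C\eps,\qquad N(m_j)\geq\tfrac14(1-t_j)-C\eps\quad(j\geq1).
\end{equation}
For the moment, regard $\eta,z_1,\dots,z_n$ as independent complex variables and let $\Delta=\Im\eta-1-|z|^2$. Using $\lambda^2=\frac13$, one checks by expanding that
\begin{align*}
3|\eta|^2-4\Re\big((i+\lambda z_1)\bar\eta\big)+\tfrac{16}9
&=3\big|m_0-\tfrac23\lambda m_1\big|^2+\tfrac{20}9|m_1|^2+\tfrac83\sum_{j\geq2}|m_j|^2+\tfrac83\Delta,\\
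|\eta|^2-\tfrac{16}3\lambda\Im z_1&=|m_0|^2+\tfrac83\sum_{j\geq1}|m_j|^2+\tfrac83\Delta .
\end{align*}
These are identities in $E\otimes\bar E$, so they remain true when each product $\ell\bar m$ is replaced by $N(\ell,m)$. By (\ref{table}) and (\ref{PA}) the left sides become $Q-1$ and $\Omega-\frac43\lambda P-1$. By (\ref{trace}), $\Delta$ becomes $-\frac n4$. With (\ref{lower}) we obtain
\begin{align*}
Q&\geq1+\tfrac59(1-t_1)+\tfrac23\sum_{j\geq2}(1-t_j)-\tfrac23n-C\eps\geq\tfrac29-C\eps,\\
\Omega-\tfrac43\lambda P&\geq1+\tfrac23\sum_{j\geq1}(1-t_j)-\tfrac23n-C\eps\geq\tfrac13-C\eps .
\end{align*}

(4) We may assume $s<0$. By (\ref{level}), $P<0$ and $\frac14b|\zeta|^2<\eps|P|$. By (3) for both signs of $\lambda$, $|P|\leq2\Omega$. Thus
$$\Omega\leq1+|v_\eta|^2\leq1+2|z|^2+\tfrac12b|\zeta|^2\leq2b+4\eps\Omega .$$
Hence $\Omega\leq4b$, and $s\geq uP=-\eps|P|/b\geq-4\eps|P|/\Omega$.
\end{proof}

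\subsection{Proof of Lemma \ref{lemma1}}

By Lemma \ref{derivatives}, $P$ satisfies a linear homogeneous ODE along each geodesic. This proves (1).

If $P=0$, then $s=\frac14|\zeta|^2$ by (\ref{level}). Lemma \ref{derivatives} gives $\dot s=0$ and $\frac d{dt}(4sx-\Im\zeta_1)=4us$. If $s=0$, then $\zeta=0$ and $\dot x=u>0$. This proves (3).

For (2), consider one of the sets $\{P>0\}$, $\{P<0\}$, and choose $\lambda=\pm1/\sqrt3$ with the sign of $P$. Define
$$c=P/\Omega,\qquad \Lambda=G+2\eps\,c\,\Im\varphi .$$
By Lemma \ref{average},
$$P\Re\varphi=c\Re N(i+\lambda z_1,\eta)+\tfrac12c+\tfrac12cb\Im\varphi' .$$
We insert this into the formula for $\dot G$ and use $ub=\eps$ and $\lambda^2=\frac13$:
$$\dot G=u\Big(cQ+4\lambda s\big(1-\tfrac43\lambda c\big)\Big)-2\eps\,c\Im\varphi' .$$
Since $\dot\varphi=\varphi'+uA\varphi$, the last term cancels in $\dot\Lambda$, and
\begin{equation}\label{lyapunov}
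\dot\Lambda=u\Big(cQ+4\lambda s\big(1-\tfrac43\lambda c\big)\Big)+2\eps\,uc\Im A\varphi+2\eps\,\dot c\Im\varphi .
\end{equation}

The functions $\varphi$ and $A\varphi=(\lambda-2iz_1\varphi)/\eta$ are bounded. By Lemma \ref{derivatives}, (\ref{Ab}) and Lemma \ref{estimates}(1),
$$|\dot c|=u|c|\,\Big|\frac{Ab}b-\frac{A\Omega}\Omega\Big|\leq Cu|c| .$$
So the last two terms of (\ref{lyapunov}) are bounded by $C\eps u|c|$. By Lemma \ref{estimates}(3) and $\lambda c>0$, we have $0<1-\frac43\lambda c<1$. With Lemma \ref{estimates}(4) this gives $s(1-\frac43\lambda c)\geq-4\eps|c|$. Finally, Lemma \ref{estimates}(2) yields
$$\operatorname{sign}(\lambda)\,\dot\Lambda\geq u|c|\big(\tfrac29-C\eps\big)>0 .$$
Thus $\operatorname{sign}(\lambda)\Lambda$ is the required function. \qed

\section{Construction of the Kropina metrics}\label{construction}

We now check that $L_\eps$ extends to the sphere up to an exact $1$-form, and we follow its geodesics through the point $o=(1,0)$.

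\subsection{Proof of Lemma \ref{lemma2}}

On the sphere, $|a|^2+|w|^2=2\Re a$. Hence $z=w/a$ and $\eta=2i/a$ satisfy $\Im\eta=1+|z|^2$, and $(z,\Re\eta)$ is a diffeomorphism from $S^{2n+1}\setminus\{o\}$ onto $\mathbb C^n\times\mathbb R$. We have $b=4/|a|^2$ and $z_1/b=\bar aw_1/4$, so the two definitions of $K$ agree.

Let $(\cdot,\cdot)$ be the standard Hermitian form of signature $(n+1,1)$ on $\mathbb C^{n+2}$, and consider the null vector
$$X=\eta\cdot(w_0,w,1)=(\eta-2i,\,2iz,\,\eta).$$
Computing with both expressions for $X$ gives
$$(dX,X)=ib\,\omega=2i\theta,\qquad (dX,dX)=b\,(g_0+2\omega\,d\arg\eta)=4|dz|^2 .$$
Here $\arg\eta\in(0,\pi)$ is smooth on the chart. Thus $\omega=2\theta/b$ and $|dz|^2/\theta=g_0/(2\omega)+d\arg\eta$. It follows that
$$L_\eps-d\arg\eta=\frac{Kg_0}{2\omega}-\frac{2\eps}b\,(dx+2y\,d\arg\eta)+\frac{\eps^2|a|^2}{8K}\,\omega .$$
From $dz_1=dw_1/a-z_1\,da/a$ and $d\arg\eta=-\Im(da/a)$ we get
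$$\frac1b\,(dx+2y\,d\arg\eta)=\frac1b\Re\Big(\frac{dw_1}a-\bar z_1\frac{da}a\Big)=\frac14\Re(\bar a\,dw_1-\bar w_1\,da).$$
This proves the formula for $g_\eps/\omega$. \qed

\subsection{Metrics without closed geodesics}

We prove Theorem \ref{main}. The form $g_\eps$ is real-analytic on the whole sphere and tends to $g_0$ as $\eps\to0$, so it is positive definite for small $\eps$. Let $\mathcal M=\{\omega=1\}\subset TS^{2n+1}$ and let $\mathcal M_o$ be its fiber over $o$. By Lemma \ref{lemma2} and (\ref{legendre}), $\zeta$, $s$ and $P$ are smooth functions on $\mathcal M\setminus\mathcal M_o$. For $v\in\mathcal M$ put $v_a=da(v)$ and $v_w=dw(v)$. Since $dz(v)=(v_w-zv_a)/a$ and $\theta(v)=2/|a|^2$, formula (\ref{legendre}) reads
\begin{equation}\label{pole}
\zeta=K\bar a\,(v_w-zv_a)-\tfrac12\eps|a|^2e_1 .
\end{equation}

Near a point of $\mathcal M_o$ this gives $\zeta=O(|a|+|w|)$. As $|y|\leq|w|/|a|$ and $|w|^2\leq2|a|$, we also get $|\zeta|^2y=O(|w|)$. By (\ref{level}), the functions $\zeta$, $P$ and $s$ extend continuously to $\mathcal M$, with value $0$ on $\mathcal M_o$. On $\mathcal M_o$ we have $\Im v_a=-1$. So on the closed set $\{\zeta=0\}$ equation (\ref{pole}) can be solved near $\mathcal M_o$:
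$$z=\frac1{v_a}\Big(v_w-\frac{\eps a}{2K}e_1\Big).$$
Therefore $x$ extends continuously to $\{\zeta=0\}$.

A geodesic meets $o$ only at isolated times. Its parameter $\sigma$ with $\omega(\dot\gamma)=1$ is related to the Hamiltonian time $t$ by $d\sigma=2K\,dt/b$. By Lemma \ref{derivatives} and (\ref{Ab}), $|dP/d\sigma|\leq C|P|$ away from these times. Since $P$ is continuous, Gronwall's inequality shows that the sets $\{P>0\}$, $\{P<0\}$ and $\{P=0\}$ are invariant under the geodesic flow on all of $\mathcal M$. By Lemma \ref{lemma1}(3) and continuity, $s$ is constant along each trajectory in $\{P=0\}$.

Suppose that $\mathcal K\subset\mathcal M$ is non-empty, compact and invariant. If it meets $\{P=0\}$, we intersect it with this set and with a level set of $s$ that meets the intersection. Otherwise we intersect it with $\{P>0\}$ or $\{P<0\}$. In this way we reduce to one of three cases.
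\begin{itemize}
\item $P$ has a fixed non-zero sign on $\mathcal K$. Then $\mathcal K$ avoids $\mathcal M_o$, and we take the function of Lemma \ref{lemma1}(2).
\item $P=0$ and $s$ is a positive constant on $\mathcal K$. Then $\mathcal K$ avoids $\mathcal M_o$, and we take $4sx-\Im\zeta_1$.
\item $P=s=0$ on $\mathcal K$. Then $\mathcal K\subset\{\zeta=0\}$, and we take the continuous extension of $x$.
\end{itemize}
In each case we have a continuous function on $\mathcal K$ that strictly increases along every trajectory. This is impossible at a point where it is maximal. So there is no such $\mathcal K$, and in particular no closed geodesic. \qed

\subsection{Metrics with exactly one closed geodesic}

We prove Theorem \ref{one}. Write $w_0=\xi+i\nu$ and consider the vector field $Z=(1-w_0^2,\,-w_0w)$, which is tangent to the sphere. Differentiating along its flow gives
$$\mathcal L_Zg_0=-2\xi g_0-2\omega\,d\nu,\qquad \mathcal L_Z\omega=-2\xi\omega,\qquad Z\xi=1-\xi^2+\nu^2 .$$
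Hence $F_0=g_0/\omega$ satisfies $\mathcal L_ZF_0=-2\,d\nu$, so that $Z$ is projective for $F_0$. For $F=(1+\eps\xi)F_0$ we obtain
$$\mathcal L_ZF+2\,d\big((1+\eps\xi)\nu\big)=\eps\Big((1-\xi^2+\nu^2)F_0+2\nu\,d\xi\Big).$$
If $\omega(v)>0$, then $F_0(v)\geq|v|$ and $|d\xi(v)|\leq\sqrt{1-\xi^2}\,|v|$. So the value of the right side on $v$ is at least
$$\eps\,\big(\sqrt{1-\xi^2}-|\nu|\big)^2\,|v| ,$$
which is positive unless $w=0$.

Along a closed geodesic the integral of the left side vanishes, because it is the first variation of length in the direction $Z$. Hence every closed geodesic lies in the circle $w=0$. This circle is transverse to $\ker\omega$ and is the fixed point set of the symmetry $w\mapsto-w$ of $F$. By uniqueness of the geodesic with a given initial direction, it is a geodesic. \qed

\begin{thebibliography}{10}

\bibitem{BM}
K.~Burns and V.~Matveev.
\newblock Open problems and questions about geodesics.
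\newblock {\em Ergodic Theory Dynam. Systems}, 41(3):641--684, 2021.
\newblock arXiv:1308.5417.

\bibitem{CGMS}
E.~Caponio, F.~Giannoni, A.~Masiello, and S.~Suhr.
\newblock Connecting and closed geodesics of a {K}ropina metric.
\newblock {\em Adv. Nonlinear Stud.}, 21(3):683--695, 2021.

\bibitem{wind}
E.~Caponio, M.~Javaloyes, and M.~S\'anchez.
\newblock Wind {F}inslerian structures: from {Z}ermelo's navigation to the causality of spacetimes.
\newblock {\em Mem. Amer. Math. Soc.}, 300, 2024.

\bibitem{chains}
J.-H. Cheng, T.~Marugame, V.~Matveev, and R.~Montgomery.
\newblock Chains in {CR} geometry as geodesics of a {K}ropina metric.
\newblock {\em Adv. Math.}, 350:973--999, 2019.

\bibitem{fefferman}
C.~Fefferman.
\newblock Monge--{A}mp\`ere equations, the {B}ergman kernel, and geometry of pseudoconvex domains.
\newblock {\em Ann. of Math. (2)}, 103:395--416, 1976.

\bibitem{katok}
A.~Katok.
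\newblock Ergodic perturbations of degenerate integrable {H}amiltonian systems.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 37:539--576, 1973.

\bibitem{KW}
J.~Kazdan and F.~Warner.
\newblock Curvature functions for compact 2-manifolds.
\newblock {\em Ann. of Math. (2)}, 99:14--47, 1974.

\bibitem{lang}
J.~Lang.
\newblock Finsler metrics on surfaces admitting three projective vector fields, 2019.
\newblock arXiv:1908.02696.

\bibitem{LF}
L.~Lyusternik and A.~Fet.
\newblock Variational problems on closed manifolds.
\newblock {\em Doklady Akad. Nauk SSSR}, 81:17--18, 1951.

\bibitem{ziller}
W.~Ziller.
\newblock Geometry of the {K}atok examples.
\newblock {\em Ergodic Theory Dynam. Systems}, 3(1):135--157, 1983.

\end{thebibliography}

\end{document}
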